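\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Sn}{\mathcal S_n}
\newcommand{\tp}{{\rm top}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{center}{\Large\bf
EXACT NUMBER OF OPTICAL TOMOGRAMS\\[1mm]
DETERMINING PHOTON-ADDED GAUSSIAN STATES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Exactly $2n+2$ fixed choices of local oscillator phases are shown to be necessary and sufficient to determine every $n$-mode photon-added pure Gaussian state among all pure states. Neither the squeezing nor the number of added photons has to be known or bounded. For one mode all sufficient finite sets of phases are described. With one fixed beam-splitter network, seven settings suffice for every $n$. Homodyne tests of photon-added coherent, even/odd coherent and thermal states are discussed.
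\end{abstract}

\section{Introduction}

Photon-added states were introduced in \cite{AT} and have been prepared and examined by homodyne detection \cite{Zav,Fad}. Polynomials in creation and annihilation operators, applied to pure Gaussian states, produce the states of finite stellar rank \cite{Stellar}. We call them photon-added Gaussian states.

In \cite{KM} Korennoy and Man'ko calculated the optical tomograms of one-mode photon-added coherent, even/odd coherent and thermal states. They proposed comparing these formulas with measured tomograms over the whole range of the local oscillator phase. An experiment uses finitely many phases, so one has to know how many are needed to identify the state.

For arbitrary density operators the phases must be dense \cite{KS}. Under a photon-number cutoff their number grows with the cutoff \cite{LM,Sych}.

In \cite{Jam} Jaming proved that two suitable phases distinguish finite superpositions of one-mode Fock states from each other. He also noted that three well-spread phases force any other pure state with the same data into this class. The Gaussian factor of the wave function is fixed in advance in these results.

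In \cite{CHST} Carmeli, Heinosaari, Schultz and Toigo showed that three phases never determine all pure states. Their counterexamples are squeezed superpositions of two Fock states, so they are photon-added Gaussian states. They asked whether four phases suffice, and singled out the phases $0,\pi/4,\pi/2,\theta$ with transcendental $\cot\theta$.

In \cite{FH} Fang and Hou proved that no finite set of phases determines all of $L^2(\R)$. Position and one specially constructed observable do determine all pure states \cite{LOPT}, but that observable is not a quadrature. For homodyne detection a restriction on the state is thus unavoidable.

For several modes, a phase common to all modes is insufficient even if it is scanned continuously; see the example in \cite{PRT}. Finite measurement schemes are known for multimode Gaussian states (see, e.g., \cite{Roh}). To our knowledge the problem has been open for photon-added Gaussian states with unknown squeezing, even for one mode.

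The aim of this work is to solve it for any number $n$ of modes. We prove that the least number of settings of the $n$ local oscillator phases that determines every photon-added Gaussian state among all pure states is
\[
2n+2 .
\]
In particular, the four phases singled out in \cite{CHST} determine every one-mode photon-added Gaussian state. The growth with $n$ comes from measuring the modes separately: with one fixed beam-splitter network, seven settings suffice for all $n$.

The paper is organized as follows. Sec.~2 recalls the tomographic representation. In Sec.~3 we prove these results and then return to the three families of \cite{KM}. Sec.~4 contains conclusions and suggestions for experiments.

\section{Optical tomographic representation}

Let $[\hat q_j,\hat p_k]=i\delta_{jk}$ and $\hat a_j=(\hat q_j+i\hat p_j)/\sqrt2$ for $j,k=1,\dots,n$. For $v=(\mu,\nu)\in V=\R^{2n}$ put
\[
\hat x(v)=\mu\cdot\hat q+\nu\cdot\hat p,\qquad
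[\hat x(v),\hat x(v')]=i\omega(v,v').
\]
We write $e_j$ and $f_j$ for the vectors with $\hat x(e_j)=\hat q_j$ and $\hat x(f_j)=\hat p_j$.

A \emph{setting} is an $n$-dimensional subspace $L\subset V$ on which $\omega$ vanishes. The \emph{tomogram} $w_L$ of a state is the joint distribution of the commuting quadratures $\hat x(v)$, $v\in L$. The setting is \emph{local} if it is spanned by the vectors $e_j\cos\theta_j+f_j\sin\theta_j$. Then $w_L$ is the optical tomogram recorded by $n$ homodyne detectors with phases $\theta_1,\dots,\theta_n$. Phases are counted modulo $\pi$.

A Gaussian unitary $\hat U$ is a product of displacements, squeezers and linear interferometers. It acts by
\begin{equation}\label{frame}
\hat U^\dagger\hat x(v)\hat U=\frac{z(v)\cdot\hat a+\overline{z(v)}\cdot\hat a^\dagger}{\sqrt2}+b(v),
\end{equation}
where $b$ is a real linear form and $z:V\to\C^n$ is a real-linear bijection with
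\begin{equation}\label{im}
\im\langle z(v),z(v')\rangle=-\omega(v,v'),\qquad
\langle y,y'\rangle=\sum_j\bar y_jy'_j .
\end{equation}
We call $z$ the \emph{frame} of $\hat U$. For the identity, $z=\mu-i\nu$. Every real-linear bijection satisfying (\ref{im}) is the frame of some Gaussian unitary \cite{Fol}.

In the state $\hat U|0\rangle$ the quadrature $\hat x(v)$ has mean $b(v)$ and variance $|z(v)|^2/2$. By (\ref{im}), every setting satisfies $z(L)=u\R^n$ for some unitary matrix $u$.

\section{Determination of photon-added states by tomograms}

\subsection{Photon-added Gaussian states}

Let $\Sn$ be the set of normalized states
\begin{equation}\label{state}
|\psi\rangle=\hat U F(\hat a_1^\dagger,\dots,\hat a_n^\dagger)|0\rangle ,
\end{equation}
where $\hat U$ is any Gaussian unitary and $F$ is any polynomial. The degree of $F$ is the stellar rank. By (\ref{frame}), these are exactly the states obtained by applying a polynomial in $\hat q,\hat p$ to a pure Gaussian state. Their wave functions are polynomials times Gaussians.

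Let us find the tomogram of (\ref{state}). Write $z(L)=u\R^n$, and let $v_j\in L$ be the vector that $z$ maps to the $j$th column of $u$. Let $X_j$ be the outcome of $\hat x(v_j)-b(v_j)$. In the frame of $\hat U$ these are the position quadratures of the modes $\hat c=u^T\hat a$, and $\hat a^\dagger=u\hat c^\dagger$. Expanding $F(uy)=\sum_kF_ky^k$ over multi-indices, we get
\begin{equation}\label{tom}
w_L(X)=\pi^{-n/2}e^{-X^2}|\widetilde F(X)|^2,\qquad
\widetilde F(X)=\sum_kF_k\prod_{j=1}^n2^{-k_j/2}H_{k_j}(X_j).
\end{equation}
This is the usual Hermite expansion (cf.\ \cite{MSS}). For $n=1$, $F\propto(y+\bar\alpha)^m$ and $\hat U=\hat U(t)\hat D(\alpha)$, it gives the tomogram of the photon-added coherent state found in \cite{KM}. If $F^\tp$ denotes the homogeneous part of $F$ of highest degree, then
\begin{equation}\label{top}
\widetilde F^{\,\tp}(X)=F^\tp(\sqrt2\,uX).
\end{equation}

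We say that a family of settings \emph{determines} $\Sn$ if the following holds. Whenever $\psi\in\Sn$ and a normalized $\varphi\in L^2(\R^n)$ have equal tomograms at these settings, $\varphi$ equals $\psi$ up to a phase. Nothing is assumed about $\varphi$ except that it is pure.

\subsection{States with equal tomograms}

Call a family of settings \emph{admissible} if two of its settings intersect only in $0$, and no nonzero quadratic form on $V$ vanishes on all of its settings. We first reduce the problem to one about rational functions. Comparison of leading coefficients and reflection arguments were used for one mode in \cite{Jam}.

\begin{lemma}\label{red}
Suppose that an admissible family $\{L_s\}$ does not determine $\Sn$. Then there are a frame $z$ and a nonconstant quotient $R$ of two homogeneous polynomials on $\C^n$ such that $R$ is real on every $z(L_s)$, outside its poles.
\end{lemma}

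\begin{proof}
Let $\psi\in\Sn$ and $\varphi$ be different pure states with equal tomograms.

We show first that $\varphi\in\Sn$. After a Gaussian unitary, two of the settings are position and momentum. The Fourier transform of $\varphi$ then has Gaussian decay, so $\varphi$ extends to an entire function with $|\varphi(y)|\le Ke^{K|y|^2}$. Equality of the position densities continues analytically to
\[
\varphi(y)\overline{\varphi(\bar y)}=\psi(y)\overline{\psi(\bar y)},\qquad y\in\C^n .
\]
The right side is a nonzero polynomial times a function without zeros. Irreducible algebraic hypersurfaces are also analytically irreducible, so $\varphi=Qe^h$, where $Q$ is a factor of that polynomial and $h$ is entire. Division by a polynomial preserves a growth bound of the above form. Hence $\re h\le K'(1+|y|^2)$, and $h$ is a polynomial of degree at most two. Since $|\varphi|=|\psi|$ on $\R^n$, the quadratic part of $\re h$ is negative definite there. Thus $\varphi\in\Sn$.

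Write $\psi=\hat UF(\hat a^\dagger)|0\rangle$ and $\varphi=\hat U'F'(\hat a^\dagger)|0\rangle$. By (\ref{tom}), their tomograms are polynomial multiples of those of $\hat U|0\rangle$ and $\hat U'|0\rangle$. A ratio of two Gaussian densities is rational only if they coincide. Therefore the quadratic forms $|z|^2-|z'|^2$ and $(b-b')^2$ vanish on every $L_s$, and by admissibility they vanish identically. So $\hat U|0\rangle$ and $\hat U'|0\rangle$ are the same state. Changing the polynomial $F'$, we may take $\hat U'=\hat U$.

By (\ref{top}), $F$ and $F'$ have the same degree and $|F^\tp|=|F'^{\,\tp}|$ on each $z(L_s)$. If these leading parts are proportional, we change the phase of $\varphi$ to make them equal. Put $A=F+F'$ and $B=F-F'$. Both are nonzero, because the states are different. Either $\deg B<\deg A$, or $A^\tp$ and $B^\tp$ are the sum and difference of two nonproportional forms. In both cases $R=iA^\tp/B^\tp$ is nonconstant.

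Equality of the tomograms means $\re(\widetilde A\,\overline{\widetilde B})=0$ for real $X$. Taking the terms of highest degree gives $\re(A^\tp\overline{B^\tp})=0$ on $z(L_s)$. Hence $R$ is real there.
\end{proof}

Given $z$ and $R$ from Lemma~\ref{red}, we identify $V$ with $\C^n$ by means of $z$. Each setting $L=u\R^n$ is the fixed set of the antiunitary involution $\sigma_L(y)=uu^T\bar y$. A polynomial vanishing on $u\R^n$ is zero, so for $L,L'$ in the family
\begin{equation}\label{inv}
R(\sigma_Ly)=\overline{R(y)},\qquad R(\sigma_L\sigma_{L'}y)=R(y).
\end{equation}
Using complex directional derivatives, define
\[
\Xi=\{\xi\in\C^n:\partial_\xi R\equiv0\},\qquad W=\Xi^\perp .
\]
Then $W\ne0$, and $R(y)$ depends only on the projection of $y$ to $W$. By (\ref{inv}), every $\sigma_L$ of the family preserves $\Xi$ and $W$. Let $\Gamma$ be the compact group of all unitary operators on $W$ that leave $R$ invariant.

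By a \emph{reflection} with root $\xi$ we mean a unitary operator other than the identity that fixes the complex hyperplane $\xi^\perp$ pointwise. It multiplies $\xi$ by a number, which we call its eigenvalue.

\begin{lemma}\label{grp}
\textup{(a)} A reflection of $\C^n$ that leaves $R$ invariant has its root in $\Xi$ or in $W$.

\textup{(b)} The complex span of the Lie algebra of $\Gamma$ contains no operator of rank one.

\textup{(c)} Every reflection in $\Gamma$ has finite order. Those of order at least three generate a finite normal subgroup $G$ of $\Gamma$.
\end{lemma}

\begin{proof}
(a) Such a reflection $g$ with root $\xi$ preserves $\Xi$, so $(g-1)\Xi\subset\Xi\cap\C\xi$. Either $\xi\in\Xi$, or $g$ fixes $\Xi$ pointwise and $\xi\perp\Xi$.

(b) For $T$ in the Lie algebra, the derivative of $R$ at $y$ in the direction $Ty$ vanishes. This condition is complex-linear in $T$. For $Ty=\langle\eta,y\rangle\xi$ with nonzero $\xi,\eta\in W$, it gives $\partial_\xi R\equiv0$. This contradicts $\Xi\cap W=0$.

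(c) The reflections in $\Gamma$ with a given root, together with the identity, form a closed subgroup of a circle. By (b) it is not the whole circle, so it is finite.

Suppose that the reflections of order at least three have infinitely many root lines. By compactness, two such lines can be chosen distinct and arbitrarily close. The two reflections preserve the complex plane $\Pi$ spanned by their roots and fix $\Pi^\perp$ pointwise. On the sphere of complex lines in $\Pi$ they act as rotations of order at least three about distinct, arbitrarily close axes.

A proper closed subgroup of $SO(3)$ either lies in a copy of $O(2)$ or is one of the three polyhedral groups. In the first case all its rotations of order at least three share an axis. In the second case only finitely many angles occur between its axes. Hence the closed group generated by our two reflections maps onto $SO(3)$, and its commutator subgroup is $SU(2)$ acting on $\Pi$. The complex span of $su(2)$ contains operators of rank one, contrary to (b).

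So the reflections of order at least three form a finite, conjugation-invariant set of elements of finite order. By Dietzmann's lemma \cite{Rob}, any such set generates a finite normal subgroup.
\end{proof}

\subsection{One mode}

For $n=1$ a setting is a line in the plane $V$. Call a finite set of phases \emph{regular} if, for some integer $k\ge1$, an invertible linear map takes all its lines to lines whose angles are multiples of $\pi/k$. Every set of at most three phases is regular.

\begin{theorem}\label{one}
A finite set of phases determines $\mathcal S_1$ if and only if it is not regular.
\end{theorem}

\begin{proof}
Let the set be regular. After rescaling the linear map and, if necessary, reversing its orientation, we may assume that it is a frame. By (\ref{tom}), the orthogonal states $\hat U(|0\rangle\pm i|k\rangle)/\sqrt2$ have equal tomograms. This is the construction of \cite{CHST}.

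Let the set be nonregular. It has at least four lines, so it is admissible. If it failed to determine $\mathcal S_1$, Lemma~\ref{red} would give $R={\rm const}\cdot y^k$ with an integer $k\neq0$. This function is real on all the lines $z(L_s)$, so their angles agree modulo $\pi/|k|$. The set would then be regular.
\end{proof}

The same condition, in the theorem of Gardner and McMullen \cite{GM}, describes the directions whose X-rays determine planar convex bodies.

Four lines of a regular set have the cross-ratio
\begin{equation}\label{cr}
\frac{(\zeta_1-\zeta_3)(\zeta_2-\zeta_4)}{(\zeta_1-\zeta_4)(\zeta_2-\zeta_3)}
\end{equation}
of four distinct roots of unity. This number is algebraic, so the four phases singled out in \cite{CHST} determine $\mathcal S_1$.

A rational example follows from the valuation method of Gardner and Gritzmann \cite{GG}. Normalize a $5$-adic valuation so that $5$ has valuation $1$. The difference of two distinct roots of unity has valuation in $[0,1/4]$. So (\ref{cr}) has valuation at most $1/2$ and \emph{cannot equal $5$}. Therefore the four phases with $\cot\theta=\infty,0,1,5$ determine $\mathcal S_1$.

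\subsection{Sufficiency of $2n+2$ local settings}

Choose real numbers $c_1,\dots,c_n$ that are algebraically independent over $\Q$. By the Lindemann--Weierstrass theorem one may take $\cot\sqrt2,\cot\sqrt3,\cot\sqrt5,\dots$, with the square roots of the first $n$ primes. Consider the following local settings:
\begin{itemize}
\item $L_0$, in which all phases are zero;
\item $L_{j,c}$ for $j=1,\dots,n$ and $c=0,1$, in which $\cot\theta_j=c$ and the other phases are zero;
\item $L_*$, in which $\cot\theta_j=c_j$ for every $j$.
\end{itemize}

\begin{theorem}\label{suff}
These $2n+2$ settings determine $\Sn$.
\end{theorem}

\begin{proof}
We have $L_0\cap L_*=0$. Let a symmetric bilinear form $\beta$ vanish on each setting. Then $L_0$ gives $\beta(e_j,e_k)=0$. The settings $L_{j,0}$ and $L_{j,1}$ give $\beta(f_j,f_j)=0$ and $\beta(f_j,e_k)=0$ for all $k$. Finally $L_*$ gives $\beta(f_j,f_k)=0$. So the family is admissible. Suppose that it does not determine $\Sn$, and take $z$ and $R$ from Lemma~\ref{red}. We will find an algebraic relation among the $c_j$.

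\emph{The symmetries of $R$.} The vectors $e_j$ form a complex basis of $\C^n$, and by (\ref{im}) their Gram matrix is real. Let $Y$ be its inverse and put $\xi_j=\sum_kY_{kj}e_k$. Then $\langle\xi_j,y\rangle$ is the $j$th coordinate of $y$ in this basis, and $\langle\xi_j,\xi_j\rangle=Y_{jj}$. Write $f_k=\sum_jZ_{jk}e_j$. By (\ref{im}), $\im Z=-Y$.

In the basis $e_j$, the involution $\sigma_{L_0}$ is complex conjugation. If $L$ is the real span of the columns of a matrix $M$, then $\sigma_L\sigma_{L_0}=M\bar M^{-1}$. By (\ref{inv}), these unitary operators leave $R$ invariant.

For $L_{j,c}$ the operator fixes every $e_k$ with $k\ne j$. It is therefore a reflection $g_{j,c}$ with root $\xi_j$. Its eigenvalue equals its determinant:
\begin{equation}\label{lam}
\lambda_{j,c}=\frac{c+Z_{jj}}{c+\bar Z_{jj}},\qquad
\frac1{\lambda_{j,c}-1}=\frac{i(c+\bar Z_{jj})}{2Y_{jj}} .
\end{equation}
For $L_*$ we have $M=C+Z$ with $C=\operatorname{diag}(c_j)$. The corresponding operator $g$ satisfies
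\[
g-1=-2iY(C+\bar Z)^{-1},\qquad (g-1)^{-1}=\tfrac i2(C+\bar Z)Y^{-1}.
\]
Let $P_j$ be the orthogonal projector onto $\C\xi_j$. Comparing with (\ref{lam}), we obtain
\begin{equation}\label{key}
\Tr\bigl[P_j(g-1)^{-1}\bigr]=\frac{i(c_j+\bar Z_{jj})}{2Y_{jj}}
=\frac{1-c_j}{\lambda_{j,0}-1}+\frac{c_j}{\lambda_{j,1}-1}.
\end{equation}

\emph{Restriction to $W$.} By Lemma~\ref{grp}(a), every $\xi_j$ lies in $\Xi$ or in $W$. The $\xi_j$ form a basis of $\C^n$, so those in $W$ form a basis of $W$. Let $J$ be their index set and $d=|J|\ge1$. From now on we take $j\in J$ and restrict all operators to $W$. Identity (\ref{key}) remains valid, and $g$ and $g_{j,c}$ belong to $\Gamma$.

By Lemma~\ref{grp}(c), $\lambda_{j,0}$ and $\lambda_{j,1}$ are roots of unity. They differ from $1$ and from each other, so one of them has order at least three. For that $c$ we have $g_{j,c}\in G$ and
\begin{equation}\label{proj}
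P_j=\frac{g_{j,c}-1}{\lambda_{j,c}-1}.
\end{equation}

\emph{The algebraic relation.} Since $G$ is finite and normal, some power $g^K$ with $K\ge1$ commutes with all of $G$. By (\ref{proj}) it commutes with every $P_j$, so $g^K\xi_j=t_j\xi_j$ with $|t_j|=1$.

The numbers $t_j$ satisfy a relation $\prod_jt_j^{m_j}=1$ with integers $m_j$ not all zero. Otherwise, by Kronecker's theorem, the powers of $g^K$ would be dense in the whole torus diagonal in the basis $\xi_j$. The Lie algebra of that torus contains operators of rank one, contrary to Lemma~\ref{grp}(b). Consequently the field $\mathbb K$ of all complex numbers algebraic over $\Q(t_j:j\in J)$ has transcendence degree at most $d-1$.

Take $h\in G$ and an integer $l\ge0$. By normality, $(hg^l)^K=h'g^{lK}$ for some $h'\in G$. Therefore
\[
(hg^l)^{K|G|}=g^{lK|G|}.
\]
It follows that the eigenvalues of $hg^l$, and hence its trace, lie in $\mathbb K$. In particular the eigenvalues of $g$ lie in $\mathbb K$. By the Cayley--Hamilton theorem, $(g-1)^{-1}$ is a polynomial in $g$ with coefficients in $\mathbb K$. In view of (\ref{proj}), the left side of (\ref{key}) lies in $\mathbb K$.

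The right side of (\ref{key}) is a nonconstant affine function of $c_j$ with algebraic coefficients. So $c_j\in\mathbb K$ for all $j\in J$. These are $d$ algebraically independent numbers in a field of transcendence degree at most $d-1$, which is impossible.
\end{proof}

For states of stellar rank at most $m$, exact transcendence is not needed. In this case the polynomials in Lemma~\ref{red} have degree at most $m$. The set of $(c_1,\dots,c_n)$ for which such $z$ and $R$ exist is then semialgebraic, by the Tarski--Seidenberg theorem. It contains no point with algebraically independent coordinates, so it has empty interior. Hence every choice of $(c_j)$ outside an algebraic hypersurface works.

\subsection{Insufficiency of $2n+1$ local settings}

\begin{theorem}\label{nec}
For any $N\le2n+1$ local settings there are two orthogonal states in $\Sn$ with equal tomograms at all of them.
\end{theorem}

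\begin{proof}
Shifting the origin of the phase in each mode, we may assume that all the numbers $t_{sj}=\cot\theta_{sj}$ are finite. Here $s=1,\dots,N$ labels the settings. For $\tau_1,\dots,\tau_n$ in the upper half-plane,
\[
z_j(\mu,\nu)=\frac{\mu_j-\tau_j\nu_j}{\sqrt{\im\tau_j}}
\]
is the frame of a product $\hat U_\tau$ of one-mode Gaussian unitaries. In this frame the $s$th setting has $u=\operatorname{diag}(e^{i\vartheta_{sj}})$, where $\vartheta_{sj}=\arg(t_{sj}-\tau_j)\in(-\pi,0)$.

We will find $\tau$, a nonempty set $J$ of modes, an integer $m\ge1$ and a real $\gamma$ such that
\begin{equation}\label{res}
\gamma+m\sum_{j\in J}\vartheta_{sj}\equiv\frac\pi2\pmod\pi\qquad\text{for all }s .
\end{equation}
This is enough. Let $|m_J\rangle$ have $m$ photons in each mode of $J$ and none in the others. By (\ref{tom}) and (\ref{res}), the interference term vanishes in every measured tomogram of the two orthogonal states
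\begin{equation}\label{pair}
\hat U_\tau\bigl(|0\rangle\pm e^{i\gamma}|m_J\rangle\bigr)/\sqrt2 .
\end{equation}

We work in the space $E=\R^N/\R(1,\dots,1)$, whose dimension is at most $2n$. Let $E_j\subset E$ be spanned by the indicator vectors of the sets $\{s:t_{sj}=t\}$, $t\in\R$. The vector $\vartheta_j(\tau_j)=(\vartheta_{sj})_s$ lies in $E_j$. The image $T_j(\tau_j)\subset E_j$ of its differential is spanned by the real and imaginary parts of
\[
\kappa_j(\tau_j)=\Bigl(\frac1{t_{sj}-\tau_j}\Bigr)_s .
\]
The functions $1/(t-\tau_j)$ with distinct $t$ are linearly independent. So, as $\tau_j$ varies, the vectors $\kappa_j(\tau_j)$ span the complexification of $E_j$.

For a set $J$ of modes, let $r(J)$ be the maximum over $\tau$ of $\dim\sum_{j\in J}T_j(\tau_j)$. By analyticity we can fix one $\tau$ that attains all these maxima. We claim that for some nonempty $J$
\begin{equation}\label{span}
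\sum_{j\in J}T_j(\tau_j)=\sum_{j\in J}E_j .
\end{equation}

If $r(\{1,\dots,n\})=2n$, the sum of all the $T_j$ is $E$, and we take all modes. Otherwise take a minimal set $J$ with $r(J)<2|J|$. Fix $j\in J$ and put $S=\sum_{i\in J\setminus\{j\}}T_i(\tau_i)$, so that $\dim S=2|J|-2$.

For every $\zeta$ in the upper half-plane, the real and imaginary parts of $\kappa_j(\zeta)$ are linearly dependent modulo $S$. In other words, $\kappa_j(\zeta)\wedge\kappa_j(\bar\zeta)=0$ in the complexified quotient. The function $\kappa_j(\zeta)\wedge\kappa_j(\zeta')$ is rational in two variables and vanishes for $\zeta'=\bar\zeta$, so it vanishes identically. Thus the image of $E_j$ in $E/S$ has dimension at most one.

If this image is nonzero, it is spanned by $T_j(\zeta)$ for some $\zeta$. By maximality it is then spanned by $T_j(\tau_j)$. In either case $E_j\subset S+T_j(\tau_j)$. This holds for every $j\in J$, which proves (\ref{span}).

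By (\ref{span}), the map $\tau\mapsto\sum_{j\in J}\vartheta_j(\tau_j)$ into $\sum_{j\in J}E_j$ has a surjective differential at the chosen point. Its image therefore contains a nonempty open subset of that space. The space is spanned by integer vectors, so the image contains the class of a vector in $\pi\Q^N$. Multiplying by a common denominator $m$ and choosing $\gamma$, we get (\ref{res}).
\end{proof}

Theorems~\ref{suff} and \ref{nec} show that the least number of local settings is $2n+2$. The number is the same if the competing state is also required to lie in $\Sn$.

\subsection{Settings with a beam-splitter network}

Let $O$ be a real orthogonal matrix with first row $(1,\dots,1)/\sqrt n$. A passive network produces the quadratures $\hat q'=O\hat q$ and $\hat p'=O\hat p$. Denote their vectors by $e'_j$ and $f'_j$. We use four local settings and three settings measured behind the network:
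\begin{gather*}
L_0=\operatorname{span}\{e_j\},\qquad L_1=\operatorname{span}\{f_j\},\\
L_2=\operatorname{span}\{e_j+f_j\},\qquad L_3=\operatorname{span}\{(j+1)e_j+f_j\},\\
L'_c=\operatorname{span}\{ce'_1+f'_1,\;e'_2,\dots,e'_n\},\qquad c=0,1,5 .
\end{gather*}

\begin{theorem}\label{seven}
These seven settings determine $\Sn$ for every $n$.
\end{theorem}

\begin{proof}
We have $L_0\cap L_1=0$. A symmetric bilinear form $\beta$ vanishing on $L_0$ and $L_1$ is given by the matrix $\beta_{jk}=\beta(e_j,f_k)$. Vanishing on $L_2$ makes this matrix antisymmetric. Vanishing on $L_3$ then gives $(j-k)\beta_{jk}=0$, so $\beta=0$. The family is admissible. Suppose that it fails, and take $z$ and $R$ from Lemma~\ref{red}.

The setting $L_0$ is also spanned by the $e'_j$. As in (\ref{lam}), the operators $\sigma_{L'_c}\sigma_{L_0}$ are reflections with a common root $\xi$, which is orthogonal to $e'_2,\dots,e'_n$. Their eigenvalues are $\lambda_c=(c+\zeta)/(c+\bar\zeta)$ for some nonreal $\zeta$.

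This M\"obius map of $c$ sends $\infty,0,1,5$ to $1,\lambda_0,\lambda_1,\lambda_5$, so the latter numbers have cross-ratio $5$. By the observation following (\ref{cr}), they are not all roots of unity. One of the reflections thus has infinite order, and Lemma~\ref{grp}(a),(c) gives $\xi\in\Xi$. Hence
\begin{equation}\label{Wsub}
W\subset\xi^\perp=\operatorname{span}_\C\{e'_2,\dots,e'_n\}.
\end{equation}

Let $d=\dim_\C W\ge1$. Each $\sigma_L$ of the family preserves $W$, so $W\cap L$ has real dimension $d$. In the coordinates $(\mu,\nu)$ write $W\cap L_0=S\times\{0\}$ and $W\cap L_1=\{0\}\times S'$. Counting dimensions gives $W=S\times S'$.

The condition $\dim(W\cap L_2)=d$ now forces $S'=S$. The condition $\dim(W\cap L_3)=d$ forces $S$ to be invariant under $\operatorname{diag}(2,\dots,n+1)$. So $S$ is spanned by coordinate vectors. But by (\ref{Wsub}), $S$ is orthogonal to $(1,\dots,1)$. Hence $S=0$, contrary to $d\ge1$.
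\end{proof}

\subsection{Photon-added coherent, even/odd coherent and thermal states}

For the one-mode families of \cite{KM} the competing state can also be mixed. We use nullifiers, as in \cite{Aol,Wu,Kala}. The eigenvalue equation for photon-added coherent states goes back to \cite{Siv}. Let $\hat U$ be any Gaussian unitary, for example the evolution operator of the parametric oscillator. Let $m\ge0$ be an integer and $|\alpha_\pm\rangle\propto|\alpha\rangle\pm|{-\alpha}\rangle$.

\begin{theorem}\label{fam}
\textup{(a)} Any five distinct phases determine the state proportional to $\hat U\hat a^{\dagger m}|\alpha\rangle$ among all density operators.

\textup{(b)} For $\alpha\ne0$, any nine distinct phases do the same for $\hat U\hat a^{\dagger m}|\alpha_\pm\rangle$.

\textup{(c)} No finite set of phases does so for $\hat U\hat\rho_{Tm}\hat U^\dagger$, where $\hat\rho_{Tm}$ is the $m$-photon-added thermal state with $T>0$.
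\end{theorem}

\begin{proof}
Conjugation by $\hat U$ maps distinct quadrature directions to distinct directions, so we may take $\hat U=1$.

In (a) and (b), let $\hat\rho$ have the same $N$ tomograms as the given state. Two nonparallel quadratures then have finite moments of all orders in $\hat\rho$, and hence so does $\hat n=\hat a^\dagger\hat a$. The $k$th powers of $N$ distinct quadratures span the symmetrically ordered forms of degree $k$ for every $k<N$. So the tomograms fix the mean of every polynomial in $\hat q,\hat p$ of degree less than $N$. Put
\[
\hat A_1=\hat n-m-\alpha\hat a^\dagger,\qquad
\hat A_2=(\hat n-m)(\hat n-m-1)-\alpha^2\hat a^{\dagger2}.
\]
In the Bargmann representation these operators map $y^mf(y)$ to $y^{m+1}(f'-\alpha f)$ and $y^{m+2}(f''-\alpha^2f)$. Their kernels are therefore spanned by $\hat a^{\dagger m}|\alpha\rangle$ and by the two vectors $\hat a^{\dagger m}|{\pm\alpha}\rangle$, respectively.

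The operators $\hat A_1^\dagger\hat A_1$ and $\hat A_2^\dagger\hat A_2$ have degrees four and eight. The relevant one has zero mean in $\hat\rho$, so $\hat\rho$ is supported in its kernel. This proves (a).

In (b) it remains to find a $2\times2$ matrix. Put $\beta=\alpha e^{-i\theta}$. The four matrix elements enter the tomogram at phase $\theta$ with nonzero polynomials multiplied by
\[
\exp\bigl(-X^2+\sqrt2X(\pm\beta\pm\bar\beta)\bigr),
\]
where the two signs are independent. These four functions are linearly independent unless $\beta$ is real or imaginary. That happens for at most two of the nine phases, which proves (b).

(c) Let $\hat x_1,\dots,\hat x_N$ be the measured quadratures, and put
\[
\hat\Delta=i^N\bigl[\hat x_1,[\hat x_2,\dots[\hat x_N,\,|m+N\rangle\langle m+N|\,]\dots]\bigr].
\]
This operator is Hermitian and is supported on the Fock states $m,\dots,m+2N$. It is nonzero, because $\langle m+2N|\hat\Delta|m+N\rangle\ne0$. The commutators can be taken in any order, since each $[\hat x_s,\hat x_t]$ is a number. So $\hat\Delta$ is a commutator with every $\hat x_s$, and its trace and its $N$ tomograms vanish.

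The operator $\hat\rho_{Tm}$ is diagonal in the Fock basis, with positive entries for all photon numbers from $m$ on. For small $\varepsilon\neq0$, the operator $\hat\rho_{Tm}+\varepsilon\hat\Delta$ is therefore a different state with the same tomograms.
\end{proof}

\section{Conclusion}

We found the exact number, $2n+2$, of optical tomograms that determine every $n$-mode photon-added Gaussian state among all pure states. The settings are fixed in advance and do not depend on the squeezing, the Gaussian entanglement or the number of added photons. A single beam-splitter network reduces their number to at most seven for every $n$.

The choice of phases matters more than their number. By Theorem~\ref{one}, equally spaced phases fail to determine $\mathcal S_1$, however many are used. The four phases
\[
0,\qquad \arctan(1/5),\qquad \pi/4,\qquad \pi/2
\]
succeed. We suggest including such a nonregular quadruple in homodyne experiments with photon-added states. When purity cannot be assumed, Theorem~\ref{fam} shows that agreement with the formulas of \cite{KM} at five phases is a complete test of a photon-added coherent state. Nine phases give a complete test of a photon-added even or odd state.

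All these statements concern exact distributions, and we give no bounds on statistical errors. Theorems~\ref{one}, \ref{suff} and \ref{seven} assume that the competing state is pure. Whether some fixed finite family of settings determines all of $\Sn$ among mixed states is left open, as is the question whether the number seven can be lowered.

\begin{thebibliography}{99}
\bibitem{AT} G. S. Agarwal and K. Tara, Phys. Rev. A {\bf 43}, 492 (1991).
\bibitem{Zav} A. Zavatta, S. Viciani and M. Bellini, Science {\bf 306}, 660 (2004).
\bibitem{Fad} J. Fadrn\'y \emph{et al.}, \emph{Experimental preparation of multiphoton-added coherent states of light}, arXiv:2405.10403.
\bibitem{Stellar} U. Chabaud, D. Markham and F. Grosshans, Phys. Rev. Lett. {\bf 124}, 063605 (2020); U. Chabaud and S. Mehraban, Quantum {\bf 6}, 831 (2022).
\bibitem{KM} Ya. A. Korennoy and V. I. Man'ko, \emph{Optical tomography of photon-added coherent states, even/odd coherent states and thermal states}, arXiv:1102.1067.
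\bibitem{KS} J. Kiukas and J. Schultz, \emph{Informationally complete sets of Gaussian measurements}, arXiv:1308.2083.
\bibitem{LM} U. Leonhardt and M. Munroe, Phys. Rev. A {\bf 54}, 3682 (1996).
\bibitem{Sych} D. Sych \emph{et al.}, \emph{Informational completeness of continuous-variable measurements}, arXiv:1211.4967.
\bibitem{Jam} P. Jaming, Appl. Comput. Harmon. Anal. {\bf 37}, 413 (2014); arXiv:1009.3418.
\bibitem{CHST} C. Carmeli, T. Heinosaari, J. Schultz and A. Toigo, Appl. Comput. Harmon. Anal. {\bf 39}, 339 (2015); arXiv:1411.6874.
\bibitem{FH} X. Fang and S. Hou, \emph{The Pauli problem for finitely many quadratures}, arXiv:2612.01046.
\bibitem{LOPT} L. Liehr, D. Omer, B. Pineau and M. A. Taylor, \emph{Informational completeness for pure quantum states: minimality and stability}, arXiv:2612.01251.
\bibitem{PRT} B. Pineau, J. P. G. Ramos and M. A. Taylor, \emph{Phase retrieval for Schr\"odinger evolutions}, arXiv:2609.30511.
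\bibitem{Roh} C. Roh, G. Gwak, Y.-D. Yoon and Y.-S. Ra, \emph{Experimental quantum tomography of multimode Gaussian states}, arXiv:2603.21380.
\bibitem{Fol} G. B. Folland, \emph{Harmonic Analysis in Phase Space} (Princeton University Press, 1989).
\bibitem{MSS} V. I. Man'ko, V. A. Sharapov and E. V. Shchukin, \emph{Tomography of multimode quantum systems with quadratic Hamiltonians and multivariable Hermite polynomials}, arXiv:quant-ph/0112130.
\bibitem{Rob} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed. (Springer, 1996).
\bibitem{GM} R. J. Gardner and P. McMullen, J. London Math. Soc. (2) {\bf 21}, 171 (1980).
\bibitem{GG} R. J. Gardner and P. Gritzmann, Trans. Amer. Math. Soc. {\bf 349}, 2271 (1997).
\bibitem{Aol} L. Aolita, C. Gogolin, M. Kliesch and J. Eisert, \emph{Reliable quantum certification for photonic quantum technologies}, arXiv:1407.4817.
\bibitem{Wu} Y.-D. Wu, \emph{Reliable quantum certification of bosonic code preparations}, arXiv:2211.16777.
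\bibitem{Kala} V. Kala \emph{et al.}, \emph{Nullifiers of non-Gaussian cluster states through homodyne measurement}, arXiv:2505.21066.
\bibitem{Siv} S. Sivakumar, J. Phys. A {\bf 32}, 3441 (1999).
\end{thebibliography}

\end{document}
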